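\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\adj}{{\mathsf N}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title[Bound states and ballistic transport in higher dimensions]{Bound States and the Threshold for Ballistic Transport for Limit-periodic Schr\"odinger Operators in Higher Dimensions}
\author{Claude}
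\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In one dimension, a limit-periodic Schr\"odinger operator whose periodic approximants converge faster than exponentially in the period has purely absolutely continuous spectrum and exhibits strong ballistic transport. We show that both statements are false in every dimension $d\geq2$, in the continuum and on the lattice. We construct potentials, approximated at the rate $\exp(-p^{2-o(1)})$ in the period $p$, which have infinitely many exponentially decaying bound states as well as singular continuous spectrum. On $\R^2$ the exponent $2$ is sharp: the rate $\exp(-p^\gamma)$ with $\gamma>2$ implies purely absolutely continuous spectrum and strong ballistic transport.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be $\R^d$ or $\Z^d$, and let $V:\X\to\R$ be bounded. We study the self-adjoint operator
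\[
H=H_V:=H_0+V
\]
on $L^2(\X)$. In the continuum $H_0=-\Delta$ with domain $H^2(\R^d)$, and on the lattice $H_0$ is the adjacency matrix $\adj$ of $\Z^d$.

Our concern is the spreading of the solutions $e^{-itH}\psi$ of the Schr\"odinger equation. Let $X$ be multiplication by one of the coordinates, and set $X_H(t):=e^{itH}Xe^{-itH}$. A state $\psi$ exhibits \emph{strong ballistic transport} in this coordinate if
\begin{align}\label{eq:ballistic}
Q\psi:=\lim_{t\to\infty}\frac1tX_H(t)\psi\quad\text{exists in $L^2(\X)$ and is nonzero.}
\end{align}
The second moment of such a state grows like $t^2$.

This property is closely tied to the spectral type. Pure point spectrum excludes ballistic motion \cite{Simon}. In one dimension, absolutely continuous spectrum implies ballistic lower bounds on time average \cite{Last}, and for Jacobi matrices the average has recently been removed \cite{ChenLi}. Periodic Schr\"odinger operators have purely absolutely continuous spectrum \cite{Thomas} and satisfy \eqref{eq:ballistic} \cite{AschKnauf} in every dimension. One expects the same of operators which are close enough to periodic ones at all scales, and closeness is measured as follows.

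\begin{definition}
A \emph{sequence of periodic approximants} of $V$ is a sequence of bounded real $p_n\Z^d$-periodic functions $V_n\to V$, where $p_{n+1}/p_n\in\{2,3,\dots\}$. The potential $V$ is in the \emph{Pastur--Tkachenko class} if there is such a sequence with
\[
\lim_{n\to\infty}e^{\eta p_{n+1}}\|V-V_n\|_\infty=0\qquad\text{for every }\eta>0.
\]
It is \emph{of order $\gamma$} if there is such a sequence with $\|V-V_n\|_\infty\leq\exp(-p_{n+1}^\gamma)$ for large $n$.
\end{definition}

A potential of order $\gamma>1$ is in the Pastur--Tkachenko class. For $d=1$, every operator in this class has purely absolutely continuous spectrum \cite{PT}; see also \cite{AvronSimon}. Strong ballistic transport was proved by Fillman \cite{Fillman} on $\Z$, and by Young \cite{Young} on $\R$ for all nonzero states in a space containing the Schwartz functions. The hypotheses of these two theorems were weakened in \cite{HanGS,GS}.

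In higher dimensions, Karpeshina and Lee \cite{KL} found absolutely continuous spectrum at high energies for a class of very rapidly approximated potentials on $\R^2$, and time averaged ballistic lower bounds for that class were obtained in \cite{KLSS}. Kr\"uger \cite{Kruger} proved that the spectrum is purely absolutely continuous for a class of limit-periodic potentials on $\Z^d$ with sufficiently small periodic layers. Limit-periodic operators with point spectrum are known on $\Z^d$ at large coupling \cite{Poschel,DamanikGan}, but those constructions work equally well for $d=1$ and rely on slow approximation. Damanik, Malinovitch and Young \cite[Open Question 7]{DMY} ask for a proof of strong ballistic transport for the Pastur--Tkachenko class in dimension $d\geq2$, for a suitable set of initial states.

Our main result is that neither of the one-dimensional theorems extends.

\begin{theorem}\label{thm:main}
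Let $d\geq2$ and let $\X$ be $\R^d$ or $\Z^d$. There is a bounded $V:\X\to\R$ with a sequence of periodic approximants satisfying
\begin{align}\label{eq:rate}
\|V-V_n\|_\infty\leq\exp\left(-p_{n+1}^2\,e^{-C\sqrt{\log p_{n+1}}}\right)
\end{align}
for some $C$ and all large $n$, such that:
\begin{enumerate}[(i)]
\item $H$ has infinitely many eigenvalues with eigenfunctions satisfying $e^{c|x|}\psi\in L^2(\X)$, for some $c>0$;
\item $H$ has nonempty singular continuous spectrum.
\end{enumerate}
If $\X=\R^d$, then $V$ and the $V_n$ are smooth with bounded derivatives, the eigenfunctions in (i) are Schwartz functions, and $\|V\|_\infty$ can be taken arbitrarily small.
\end{theorem}

This potential is of every order $\gamma<2$, so it belongs to the Pastur--Tkachenko class. For the states in (i), $\|X_H(t)\psi\|=\|X\psi\|$ for all $t$ and every coordinate. Hence the question of \cite{DMY} has a negative answer for any set of initial states which contains the nonzero Schwartz functions, as the set in \cite{Young} does. Moreover, no strong resolvent limit of $X_H(t)/t$ can be injective.

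In the plane, the exponent in \eqref{eq:rate} cannot be raised.

\begin{theorem}\label{thm:sharp}
Let $V:\R^2\to\R$ be of order $\gamma>2$. Then $H$ has purely absolutely continuous spectrum, and \eqref{eq:ballistic} holds in each coordinate for every nonzero $\psi\in H^2(\R^2)$ with $|x|^s\psi\in L^2(\R^2)$ for some $s>1$.
\end{theorem}

Thus on $\R^2$ the threshold is set by the area of the period cell. We do not determine the critical order for $d\geq3$. We also note that Theorem~\ref{thm:main} concerns a single potential, and makes no claim about almost every element of its hull.

We now describe the method. A narrow isolated band of a $p$-periodic operator is described by a matrix on the lattice of cells, whose entries at distance $j$ have size about $e^{-cp|j|}$. If the potential can be tuned so that the entries with $0<|j|\leq M$ vanish, the band has width about $e^{-cpM}$. To beat every exponential we need $M\to\infty$ along the approximants, while the changes in the potential are themselves superexponentially small. We show that control of these entries reproduces itself with a gain: if the entries up to distance $M$ can be prescribed at period $p$, then those up to distance $cLM$ can be prescribed for a subband at period $Lp$. The reason is geometric. There are $L^d$ residues modulo $L\Z^d$, and for $d\geq2$ there is a tree with that many vertices whose difference set contains a ball of radius $cL^2$. We place the new Wannier functions on interlaced copies of this tree, so that functions with distant centers come close enough to be coupled directly.

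Several ingredients are borrowed. Building operators with prescribed spectral data from graph models, and removing the errors by a stability argument, goes back to Colin de Verdi\`ere \cite{CdV}. The successive reductions in Section 2, including the crossing of bonds in the plane, are in the spirit of perturbative gadgets \cite{OT,BH}. Continuous spectrum is produced by repeated resonant splitting, as in hierarchical models \cite{JMS}. The proof of Theorem~\ref{thm:sharp} follows the approximation scheme of \cite{Fillman,Young}. In place of the Hill discriminant it uses the $f$-sum rule (see \cite{Kohn}), Thomas's complex quasimomenta \cite{Thomas}, and Cartan's estimate in the manner of \cite{BGS}.

Section 2 constructs a first family of potentials with prescribed effective hopping. The renormalization step is proved in Section 3, and is iterated in Section 4 to give Theorem~\ref{thm:main}. Section 5, which is independent of Sections 2--4, proves Theorem~\ref{thm:sharp}. The appendix proves three lemmas of a standard kind in the forms we need.

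\section{Effective Hamiltonians with prescribed hopping}

In Sections 2--4, $d\geq2$ and $|\cdot|$ is the $\ell^1$ norm on $\R^d$. Our Hilbert spaces are $L^2$ spaces over sets carrying a position function $x$ with values in $\R^d$. For an operator between two such spaces and $\mu\geq0$, put
\[
\|A\|_\mu:=\sup_{a\in[-\mu,\mu]^d}\|e^{a\cdot x}Ae^{-a\cdot x}\|.
\]
This norm is complete, submultiplicative, nondecreasing in $\mu$, and invariant under the transposition $A\mapsto A^\tp$. For matrices on $\Z^d$ with the usual position,
\begin{align}\label{eq:entries}
|A_{m,m+j}|\leq e^{-\mu|j|}\|A\|_\mu,\qquad
\|A\|_\mu\leq\sum_{j\in\Z^d}e^{\mu|j|}\sup_m|A_{m,m+j}|.
\end{align}
We allow complex potentials in order to use Cauchy estimates, so \emph{symmetric} means $A^\tp=A$ in Sections 2--4. The following form of degenerate perturbation theory is proved in the appendix.

\begin{lemma}\label{lem:reduction}
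Let $A$ be symmetric, and either bounded or a bounded perturbation of $-\Delta$. Let $J_0$ be a real isometry with range in the domain of $A$, and let $P=J_0J_0^\tp$ and $P^\perp=1-P$. Suppose that $P^\perp AP^\perp+P$ is invertible, and put
\[
G=P^\perp(P^\perp AP^\perp+P)^{-1},\qquad Y_0=-GAJ_0,\qquad S=J_0^\tp A(J_0+Y_0).
\]
Suppose that $\|J_0\|_\mu,\|AJ_0\|_\mu,\|G\|_\mu\leq K$ and $\|Y_0\|_\mu,\|S\|_\mu\leq\eta\leq(10K)^{-2}$. Then there are operators $I$ and $F=F^\tp$ with
\[
AI=IF,\qquad I^\tp I=1,\qquad\|I-J_0\|_\mu\leq C\eta,\qquad\|F-S\|_\mu\leq CK^2\eta\|S\|_\mu,
\]
where $C$ is absolute. They are uniform limits of fixed real polynomials in $J_0$, $AJ_0$, $G$ and their transposes.
\end{lemma}

Note that $S$ is the Schur complement of $A$ onto $\ran J_0$.

If $\Sigma$ is a finite set, the position of $(m,\sigma)\in\Z^d\times\Sigma$ is $m$. If a lattice $\Gamma=B\Z^d\subset\X$ is given, the position of $x\in\X$ is $B^{-1}x$, and $m\in\Z^d$ acts on $\X$ as translation by $Bm$. Every lattice we use contains $p\Z^d$ for some $p>0$. A map from a set of matrices to potentials or operators is called \emph{admissible} if it is bounded and holomorphic (in $\|\cdot\|_\infty$ or $\|\cdot\|_\mu$), is real on real arguments, and commutes with the translations by $\Z^d$. By its last assertion, Lemma~\ref{lem:reduction} turns admissible data into admissible $I$ and $F$.

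\begin{definition}\label{def:model}
Let $\mathcal X$ be a translation invariant affine space of complex symmetric matrices on $\Z^d\times\Sigma$, and let $\Omega$ be a finite set. A \emph{model} for $\mathcal X$ with index set $\Omega$, radius $R$, weight $\mu$ and accuracy $\epsilon$ consists of a lattice $\Gamma\subset\X$, real numbers $\rho\ne0$ and $E_\omega$, and admissible maps $\mathcal V$, $J_\omega$, $F_\omega$, $\omega\in\Omega$. These are defined for $h=(h_\omega)\in\mathcal X^\Omega$ with $\|h\|_\mu:=\max_\omega\|h_\omega\|_\mu<R$. Here $\mathcal V(h)\in L^\infty(\X)$, the operator $J_\omega(h)$ maps $\ell^2(\Z^d\times\Sigma)$ into the domain of $H_0$, and
\begin{gather}
H_{\mathcal V(h)}J_\omega(h)=J_\omega(h)\big(E_\omega+\rho F_\omega(h)\big),\qquad J_\omega(h)^\tp J_\omega(h)=1,\label{eq:model}\\
\|F_\omega(h)-h_\omega\|_\mu\leq\epsilon.\label{eq:accuracy}
\end{gather}
We call $\mathcal X$ \emph{realizable} if it has a model with one index for all $R,\mu,\epsilon>0$.
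\end{definition}

By \eqref{eq:model}, each $F_\omega(h)$ is symmetric. New models will be obtained from old ones by composition. Suppose that $\Theta$, $I$, $F'$ are admissible functions of a new variable $h'$, where $\Z^d$ now acts on the old sites through a sublattice, and that for some real $e$ and $\lambda\ne0$,
\begin{align}\label{eq:compose}
F_\omega(\Theta(h'))I(h')=I(h')\big(e+\lambda F'(h')\big),\qquad I(h')^\tp I(h')=1.
\end{align}
Then $\mathcal V\circ\Theta$, $(J_\omega\circ\Theta)I$ and $F'$ satisfy \eqref{eq:model}, with the numbers $E_\omega+\rho e$ and $\rho\lambda$ and the corresponding sublattice of $\Gamma$. For each sublattice below, passing to the new positions only shrinks the set of weights in the definition of $\|\cdot\|_\mu$, so the bounds of the old model remain valid.

Let $\mathcal S_M$ be the space of bounded symmetric matrices on $\Z^d$ with $h_{m,m'}=0$ for $|m-m'|>M$. The goal of this section is the following.

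\begin{proposition}\label{prop:base}
For every $M\in\N$, the space $\mathcal S_M$ is realizable.
\end{proposition}

We reach $\mathcal S_M$ through two intermediate spaces. The first comes from the tight-binding limit, whose details are in the appendix.

\begin{lemma}\label{lem:tight}
The space $\mathcal X_0=\{\adj+v:v\in\ell^\infty(\Z^d)\}$ is realizable. If $\X=\R^d$, the potentials of each model have the form $\sum_mc_mw(x-\ell m)$, with $c\in\ell^\infty(\Z^d)$ and fixed $w\in C_c^\infty(\R^d)$ and $\ell>0$.
\end{lemma}

The second allows bonds to cross. Let $\mathcal G$ be the graph on $\Z^d\times\{a,b\}$ which joins $(m,a)$ to $(m+e_i,a)$ for $i\ne2$, joins $(m,b)$ to $(m+e_i,b)$ for $i\ne1$, and joins $(m,a)$ to $(m,b)$. Edges of the last kind are called rungs. Let $\mathcal X_1$ be the space of bounded symmetric matrices supported on the diagonal and the edges of $\mathcal G$.

\begin{lemma}\label{lem:crossing}
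The space $\mathcal X_1$ is realizable.
\end{lemma}

\begin{proof}
Fix $R$ and $\mu$. Error terms are measured in $\|\cdot\|_\mu$, with constants depending on $R$, $\mu$ and $d$. We use the sublattice given by
\[
Bm=(2m_1+2m_2,\ 2m_1-2m_2,\ 2m_3,\dots,2m_d).
\]
Call the sets $Bm+\{0,e_1,e_2,e_1+e_2\}$ blocks, and the remaining sites of $\Z^d$ walls. Distinct blocks are not adjacent. Put
\[
a_m^\pm=\frac{\delta_{Bm}\pm\delta_{Bm+e_1+e_2}}{\sqrt2},\qquad
b_m^\pm=\frac{\delta_{Bm+e_1}\pm\delta_{Bm+e_2}}{\sqrt2}.
\]
The restriction of $\adj$ to a block annihilates $a_m^-$ and $b_m^-$, and sends $a_m^+$ to $2b_m^+$ and $b_m^+$ to $2a_m^+$. Define $J_0\delta_{(m,a)}=a_m^-$ and $J_0\delta_{(m,b)}=b_m^-$.

For a wall $x$, let $n_x=J_0^\tp\adj\delta_x$. Either $n_x=0$, or $n_x=(\pm\delta_u\pm\delta_{u'})/\sqrt2$ for an edge $\{u,u'\}$ of $\mathcal G$ which is not a rung. Each such edge arises from exactly two walls $x,x'$, and $n_{x'}=\pm n_x$. For example, the edge from $(0,a)$ to $(e_1,a)$ arises from $2e_1+e_2$ and $e_1+2e_2$, the edge from $(0,b)$ to $(e_2,b)$ from $2e_1$ and $e_1-e_2$, and the edge from $(0,a)$ to $(e_3,a)$ from $e_3$ and $e_1+e_2+e_3$.

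Let $h\in\mathcal X_1$ with $\|h\|_\mu<R$. For each such edge put $\sigma_x=3R$ and $\sigma_{x'}=-3R\pm2h_{uu'}$, with the sign for which $-(\sigma_x+\sigma_{x'})n_xn_x^\tp$ has $(u,u')$ entry $h_{uu'}$. Make these choices periodically, and put $\sigma_x=R$ on the other walls. Then $R\leq|\sigma_x|\leq5R$. Let $f$ be the diagonal of $h+\sum_x\sigma_xn_xn_x^\tp$. For small $\tau>0$, define a multiplication operator $v$ by $v(x)=(\tau^2\sigma_x)^{-1}$ on walls, and on blocks by
\[
va_m^\pm=\tau a_m^\mp+\tau^2f_{(m,a)}a_m^\pm,\qquad
vb_m^\pm=-2\tau h_{(m,a),(m,b)}b_m^\mp+\tau^2f_{(m,b)}b_m^\pm.
\]
The map $\Theta(h)=\adj+v$ is admissible, and $\Theta(h)J_0=O(1)$.

We compute the Schur complement of $\Theta(h)$ in two stages. The restriction to the walls has inverse $\tau^2\sigma+O(\tau^4)$. Eliminating the walls therefore changes the matrix on the blocks by $O(\tau^2)$, and contributes $-\tau^2\sum_x\sigma_xn_xn_x^\tp+O(\tau^4)$ on $\ran J_0$. The resulting matrix on the span of the $a_m^+,b_m^+$ has inverse $\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(\tau^2)$. Eliminating this span contributes $\tau^2h_{(m,a),(m,b)}$ on each rung, up to $O(\tau^3)$. In the notation of Lemma~\ref{lem:reduction}, this gives
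\[
G=O(1),\qquad Y_0=O(\tau),\qquad S=\tau^2h+O(\tau^3).
\]
These estimates survive a perturbation of $\Theta(h)$ of size $\tau^3$. Take a model for $\mathcal X_0$ with accuracy $\tau^3$ whose domain contains the range of $\Theta$, and apply Lemma~\ref{lem:reduction} to $A=F(\Theta(h))$. We obtain \eqref{eq:compose} with $e=0$, $\lambda=\tau^2$ and $F'(h)=h+O(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
We first find $L\in\N$ and a finite connected set $C_0\subset\mathcal G$ such that the translates $C_m=C_0+Lm$ are disjoint, and an edge joins $C_m$ to $C_{m'}$ whenever $0<|m-m'|\leq M$.

For each such pair, join the cubes $m+[-\frac14,\frac14]^d$ and $m'+[-\frac14,\frac14]^d$ in $\R^d$ by an arc which meets the cubes only at its ends. Choose the arcs $\Z^d$-periodically, made of finitely many short axis-parallel segments with rational endpoints, and in general position. If $d\geq3$, they are then disjoint. If $d=2$, they meet only at points where one horizontal and one vertical segment cross in their interiors. Assign each arc, without its endpoints, to one of its two cubes in a periodic way. Dilate by an integer $L$ so that all vertices lie in $(2\Z)^d$. Let $C_m$ contain $(x,a)$ and $(x,b)$ for each lattice point $x$ of the $m$th cube and of its arcs, except that at a crossing $(x,a)$ goes to the horizontal arc and $(x,b)$ to the vertical one. These sets have the required properties.

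Let $A_0\in\mathcal X_1$ be the direct sum of the graph Laplacians of the $C_m$ and the identity on the remaining vertices. Its kernel is the range of the isometry $J_0\delta_m=(\#C_0)^{-1/2}1_{C_m}$, and its inverse on the orthogonal complement is periodic and of finite range. Using one diagonal entry in each $C_m$ and one edge for each pair $C_m,C_{m'}$, we obtain an admissible linear map $W:\mathcal S_M\to\mathcal X_1$ with $J_0^\tp W(h)J_0=h$.

Fix $R$ and $\mu$, put $\Theta(h)=A_0+\tau W(h)$, and take a model for $\mathcal X_1$ of large enough radius and accuracy $\tau^2$. For $A=F(\Theta(h))$ we have $G=O(1)$, $Y_0=O(\tau)$ and $S=\tau h+O(\tau^2)$. Lemma~\ref{lem:reduction} gives \eqref{eq:compose} with $e=0$, $\lambda=\tau$ and $F'(h)=h+O(\tau)$.
\end{proof}

\section{A renormalization step which increases the range of control}

An \emph{$(\Omega,M,\mu,\epsilon)$-model} is a model for $\mathcal S_M$ with index set $\Omega$, radius $1$, weight $\mu$ and accuracy $\epsilon$. In Section 2 we could always go back and ask for a more accurate model. From now on the first model is fixed, and the accuracy must be improved using only the potentials that it provides.

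For $L\geq2$, let $U$ be the real orthogonal matrix on $\Z^d$ given by
\[
U\delta_{Lm}=\frac{\delta_{Lm}+\delta_{Lm+e_1}}{\sqrt2},\qquad U\delta_{Lm+e_1}=\frac{\delta_{Lm}-\delta_{Lm+e_1}}{\sqrt2},
\]
and equal to the identity on the other sites. It is needed only for part (ii) of Theorem~\ref{thm:main}. All constants in this section depend only on $d$.

\begin{theorem}\label{thm:step}
There are an integer $L_*\geq2$ and constants $0<c_*<1$ and $C_*\geq10$ with the following property. Let $L\in L_*\N$, and let an $(\Omega,M,\mu,\epsilon)$-model with lattice $\Gamma$ be given, where
\begin{align}\label{eq:hyp}
\mu\geq1,\qquad M\geq C_*L,\qquad\epsilon\leq\big(e^{\mu L^3}M\big)^{-C_*}.
\end{align}
For each $\omega\in\Omega$ choose $U_\omega\in\{1,U\}$. Then there is an $(\Omega\times\{0,1\},M',\mu',\epsilon')$-model with lattice $L\Gamma$ and
\begin{align}\label{eq:new}
c_*LM\leq M'\leq LM,\qquad\mu'=(L-1)\mu,\qquad\epsilon'=e^{-\mu M'/2},
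\end{align}
such that, for $\omega\in\Omega$ and $\alpha\in\{0,1\}$:
\begin{enumerate}[(a)]
\item $\mathcal V'=\mathcal V\circ\Theta$ and $J'_{\omega\alpha}=(J_\omega\circ\Theta)U_\omega I_{\omega\alpha}$, where $\Theta$ and $I_{\omega\alpha}$ are admissible and $\|\Theta(h')\|_\mu\leq\epsilon^{1/4}$;
\item $E'_{\omega\alpha}=E_\omega+\frac\alpha2\epsilon^{1/2}\rho$ and $|\rho'|\leq\epsilon^{3/4}|\rho|$;
\item $\|I_{\omega\alpha}\delta_0-\delta_{\alpha e_1}\|\leq Ce^{-\mu}$ and $\|I_{\omega0}\|_\mu\leq3$, where the site $m$ in the domain of $I_{\omega\alpha}$ is given the position $Lm$.
\end{enumerate}
\end{theorem}

The gain in $M$ comes from the next lemma, which is false for $d=1$.

\begin{lemma}\label{lem:tree}
Let $q\in\N$ and $r=q^2$. There is a set $\mathcal T\subset\Z^d$ with $0\in\mathcal T$ and $\#\mathcal T\leq Cq^d$ such that:
\begin{enumerate}[(i)]
\item each $x\in\mathcal T\setminus\{0\}$ has a nearest neighbor $x^-\in\mathcal T$ with $|x^-|=|x|-1$;
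\item each $z\in\Z^d$ with $|z|\leq r$ can be written $z=x-y$ with $x,y\in\mathcal T$ and $|x|+|y|=|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[r]=\{-r,\dots,r\}$. If $d=2k$, take $\mathcal T=([r]^k\times\{0\}^k)\cup(\{0\}^k\times[r]^k)$. If $d=2k+1\geq3$, take
\[
\mathcal T=\big([r]^k\times[q]\times\{0\}^k\big)\cup\big(\{0\}^k\times q[q]\times[r]^k\big)\cup\big(\{0\}^k\times[r]\times\{0\}^k\big).
\]
The bound on $\#\mathcal T$ and (i) are immediate. For (ii), give the first $k$ coordinates of $z$ to $x$ and the last $k$ to $-y$. If $d$ is odd, write the middle coordinate as $u+qu'$ with $u,u'\in[q]$ and $uu'\geq0$, and give $u$ to $x$ and $qu'$ to $-y$.
\end{proof}

We fix a choice of the parents $x^-$, which makes $\mathcal T$ a tree rooted at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Put $\lambda=\epsilon^{1/4}$. We write $K$ for quantities bounded by $(e^{\mu L^3}M)^C$, where $C$ does not depend on $C_*$. Only finitely many occur, so for large $C_*$ each satisfies $K\lambda\leq\lambda^{1/2}\leq\frac14e^{-\mu}$.

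\smallskip
\emph{Step 1: interlaced trees.} Write $L=L_*q$ and let $r$ and $\mathcal T$ be as in Lemma~\ref{lem:tree}. We fix $L_*$ so large that $2\#\mathcal T\leq L^d$ for all $q$. Choose an injection
\[
\iota:\{0,1\}\times\mathcal T\to\{0,\dots,L-1\}^d\qquad\text{with}\qquad\iota(\alpha,0)=\alpha e_1.
\]
Set
\[
s_0=\lfloor M/(3dL)\rfloor,\qquad s=Ls_0,\qquad M'=\lfloor rs_0/2\rfloor.
\]
If $C_*\geq6d$, then $s_0\geq2$ and $M'$ satisfies \eqref{eq:new} with $c_*=(24dL_*^2)^{-1}$. Define sites of $\Z^d$ by
\[
[\alpha,x,m]:=Lm+sx+\iota(\alpha,x),\qquad\alpha\in\{0,1\},\ x\in\mathcal T,\ m\in\Z^d.
\]
They are distinct, since the residue modulo $L\Z^d$ determines $(\alpha,x)$.

Let $\theta=\eta_0e^{-\mu(s+dL)}$, where $\eta_0=\eta_0(d)>0$ is small. Define
\[
T\delta_{[\alpha,x,m]}=\theta\sum_{y:\,y^-=x}\delta_{[\alpha,y,m]},
\]
and let $T$ vanish on the other sites. This matrix is nilpotent, has range at most $s+dL$, and has at most $2d$ nonzero entries in each row and column. Thus $\|T\|_\mu\leq2d\eta_0$ and $\|T\|\leq2d\theta$. Put
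\[
\Phi_\alpha\delta_m:=Z^{-1}(1-T)^{-1}\delta_{[\alpha,0,m]}=Z^{-1}\sum_{x\in\mathcal T}\theta^{|x|}\delta_{[\alpha,x,m]},
\]
where $Z=1+O(\theta)$ is the normalizing constant. These vectors have disjoint supports, so $\Phi_\alpha$ is an isometry. We give the site $m$ in its domain the position $Lm$. For matrices on that domain, the resulting weighted norm is the usual $\|\cdot\|_{L\mu}$, and we denote it so. For small $\eta_0$,
\begin{align}\label{eq:Phi}
\|\Phi_\alpha\|_\mu\leq2e^{\alpha\mu},\qquad\|\Phi_\alpha\delta_0-\delta_{\alpha e_1}\|\leq Ce^{-\mu}.
\end{align}

\smallskip
\emph{Step 2: a matrix with two flat bands.} Let $\Pi_\alpha$ be the projection onto the roots $[\alpha,0,m]$, let $\chi$ be the projection onto all the sites $[1,x,m]$, and put
\[
h^0=(1-T)^\tp(1-\Pi_0-\Pi_1)(1-T)+\tfrac12\chi.
\]
This matrix is real, symmetric and $L\Z^d$-periodic. The term quadratic in $T$ is diagonal, so $h^0$ has range at most $s+dL$. By construction,
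\[
h^0\Phi_\alpha=\tfrac\alpha2\Phi_\alpha.
\]
In the norm $\|\cdot\|_\mu$ we have $P_\alpha:=\Phi_\alpha\Phi_\alpha^\tp=Z^{-2}(1-T)^{-1}\Pi_\alpha(1-T^\tp)^{-1}=\Pi_\alpha+O(\eta_0)$. Hence $h^0-\frac\alpha2+P_\alpha$ is within $O(\eta_0)$ of the diagonal matrix $1-\Pi_{1-\alpha}+\frac12\chi-\frac\alpha2$, whose entries have modulus at least $\frac12$. We fix $\eta_0$ so that
\begin{align}\label{eq:gap}
\big\|(h^0-\tfrac\alpha2+P_\alpha)^{-1}\big\|_\mu\leq4.
\end{align}

\smallskip
\emph{Step 3: long bonds from short ones.} We define linear maps $W_\alpha$ on $\mathcal S_{2M'}$ such that
\begin{align}\label{eq:W}
\Phi_\beta^\tp W_\alpha(\xi)\Phi_\beta=\delta_{\alpha\beta}\,\xi,\qquad\|W_\alpha(\xi)\|_\mu\leq K\|\xi\|_{L\mu},\qquad W_\alpha(\xi)\in\mathcal S_{ds+dL}.
\end{align}
The diagonal entry of $W_\alpha(\xi)$ at $[\alpha,0,m]$ is $Z^2\xi_{m,m}$. Next, select one $j$ from each pair $\pm j$ with $0<|j|\leq2M'$. Let $z$ be obtained by rounding each coordinate of $j/s_0$ toward zero. Then $|z|\leq r$ and
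\[
|j-s_0z|=|j|-s_0|z|\leq ds_0.
\]
Write $z=x-y$ as in Lemma~\ref{lem:tree}. For each $m$, put the entry $Z^2\theta^{-|z|}\xi_{m,m+j}$ between the sites $[\alpha,x,m]$ and $[\alpha,y,m+j]$, symmetrically. All other entries are zero.

The identity in \eqref{eq:W} holds because $|x|+|y|=|z|$ and the trees are disjoint. The distance between the two sites is at most
\[
L|j-s_0z|+dL=L|j|-s|z|+dL\leq ds+dL.
\]
By \eqref{eq:entries}, the entry times its exponential weight is therefore at most
\[
Z^2\theta^{-|z|}e^{-L\mu|j|}e^{\mu(L|j|-s|z|+dL)}\|\xi\|_{L\mu}
=Z^2\eta_0^{-|z|}e^{\mu dL(|z|+1)}\|\xi\|_{L\mu}\leq e^{C\mu L^3}\|\xi\|_{L\mu},
\]
since $|z|\leq L^2$. There are at most $(4M'+1)^d$ values of $j$, and \eqref{eq:W} follows. The exact cancellation of $e^{\mu s|z|}$ in this estimate is what keeps $K$ polynomial in $M$.

\smallskip
\emph{Step 4: reduction to the subbands.} For $\xi=(\xi_{\omega\alpha})\in\mathcal S_{2M'}^{\Omega\times\{0,1\}}$ with $\|\xi\|_{L\mu}<3$, define $h(\xi)$ by
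\[
h_\omega(\xi)=\lambda^2U_\omega\big(h^0+\lambda W_0(\xi_{\omega0})+\lambda W_1(\xi_{\omega1})\big)U_\omega^\tp.
\]
These matrices have range at most $ds+dL+2\leq3ds\leq M$. Since $\|U\|_\mu\leq3e^\mu$, we have $\|h(\xi)\|_\mu\leq K\lambda^2\leq\lambda$. So $h(\xi)$ is in the domain of the given model. By \eqref{eq:accuracy} and $\epsilon=\lambda^4$,
\[
A_{\omega\alpha}:=\lambda^{-2}U_\omega^\tp F_\omega(h(\xi))U_\omega-\tfrac\alpha2
=h^0-\tfrac\alpha2+\lambda W_0(\xi_{\omega0})+\lambda W_1(\xi_{\omega1})+O(K\lambda^2).
\]
We apply Lemma~\ref{lem:reduction} to $A_{\omega\alpha}$ with $J_0=\Phi_\alpha$. Since $(h^0-\frac\alpha2)\Phi_\alpha=0$,
\[
A_{\omega\alpha}\Phi_\alpha=O(K\lambda),\qquad
P_\alpha^\perp A_{\omega\alpha}P_\alpha^\perp+P_\alpha=h^0-\tfrac\alpha2+P_\alpha+O(K\lambda).
\]
Thus $G=O(1)$ by \eqref{eq:gap}, $Y_0=O(K\lambda)$, and $S=\lambda\xi_{\omega\alpha}+O(K\lambda^2)$ by \eqref{eq:W}. We obtain admissible maps $\tilde I_{\omega\alpha}$ and $\tilde F_{\omega\alpha}$ with $\tilde I_{\omega\alpha}^\tp\tilde I_{\omega\alpha}=1$ and
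\begin{gather}
F_\omega(h(\xi))\,U_\omega\tilde I_{\omega\alpha}(\xi)=U_\omega\tilde I_{\omega\alpha}(\xi)\big(\tfrac\alpha2\lambda^2+\lambda^3\tilde F_{\omega\alpha}(\xi)\big),\label{eq:intertwine}\\
\|\tilde I_{\omega\alpha}(\xi)-\Phi_\alpha\|_\mu+\|\tilde F_{\omega\alpha}(\xi)-\xi_{\omega\alpha}\|_{L\mu}\leq K\lambda.\label{eq:close}
\end{gather}

\smallskip
\emph{Step 5: exact cancellation of the short-range error.} Write
\[
\tilde F(\xi)=\xi+\mathcal E_{\rm near}(\xi)+\mathcal E_{\rm far}(\xi),
\]
where $\mathcal E_{\rm near}$ contains the entries of $\tilde F(\xi)-\xi$ at distance at most $2M'$, and $\mathcal E_{\rm far}$ the others. By \eqref{eq:entries} and \eqref{eq:close}, $\|\mathcal E_{\rm near}\|_{L\mu}\leq(4M'+1)^dK\lambda\leq\frac14$. By the Cauchy estimate, $\mathcal E_{\rm near}$ is $\frac14$-Lipschitz on the closed ball of radius $2$. So for $\|\zeta\|_{L\mu}<1$, the equation
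\[
\xi+\mathcal E_{\rm near}(\xi)=\zeta
\]
has a unique solution $\xi(\zeta)$ in that ball. It is admissible, being the uniform limit of the usual iterates. We now have $\tilde F(\xi(\zeta))=\zeta+\mathcal E_{\rm far}(\xi(\zeta))$.

Finally we lower the weight from $L\mu$ to $\mu'=L\mu-\mu$ and halve the range. By \eqref{eq:entries} and \eqref{eq:close},
\[
\|\mathcal E_{\rm far}\|_{\mu'}\leq\sum_{|j|>2M'}e^{-\mu|j|}\leq C(M')^de^{-2\mu M'}.
\]
Put $\kappa=(2M'+1)^{-d}e^{-\mu M'}$. For $h'\in\mathcal S_{M'}^{\Omega\times\{0,1\}}$, \eqref{eq:entries} gives $\|\kappa h'\|_{L\mu}\leq\|h'\|_{\mu'}$. If $\|h'\|_{\mu'}<1$, we may therefore set $\xi=\xi(\kappa h')$ and
\[
\Theta(h')=h(\xi),\qquad I_{\omega\alpha}(h')=\tilde I_{\omega\alpha}(\xi),\qquad F'_{\omega\alpha}(h')=\kappa^{-1}\tilde F_{\omega\alpha}(\xi).
\]
Then
\[
\|F'(h')-h'\|_{\mu'}\leq C(M')^{2d}e^{-\mu M'}\leq e^{-\mu M'/2},
\]
because $M'\geq c_*C_*$ is large. By \eqref{eq:intertwine} and \eqref{eq:compose} we have the required model, with $\rho'=\kappa\lambda^3\rho$. Statements (a) and (b) hold by construction, and (c) follows from \eqref{eq:Phi} and \eqref{eq:close}.
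\end{proof}

\section{Proof of the existence of singular spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L_0\in L_*\N$ with $c_*L_0\geq16$, and put $L_n=2^nL_0$ and $\mu_0=1$. Choose $M_0\geq4C_*L_0^4$ so large that $M\geq4C_*\log M$ for all $M\geq M_0$, and then choose $\epsilon_0$ satisfying \eqref{eq:hyp}. Let $\Omega_n=\{0,1\}^n$, so that $\Omega_0$ consists of the empty word. Proposition~\ref{prop:base} provides an $(\Omega_0,M_0,\mu_0,\epsilon_0)$-model.

We apply Theorem~\ref{thm:step} repeatedly, with $L=L_n$ at stage $n$. We take $U_\omega=U$ if the word $\omega$ begins with $1$, and $U_\omega=1$ otherwise. Let us check that \eqref{eq:hyp} persists. Since $M_{n+1}\geq16M_n$, we have $M_n\geq4C_*L_n^4$ for all $n$. Since also $\mu_n\leq L_n\mu_{n-1}$,
\[
\log(1/\epsilon_n)=\tfrac12\mu_{n-1}M_n\geq C_*\mu_nL_n^3+C_*\log M_n,\qquad n\geq1.
\]
So we obtain $(\Omega_n,M_n,\mu_n,\epsilon_n)$-models for all $n$, with potential maps $\mathcal V_{n+1}=\mathcal V_n\circ\Theta_n$. Their lattices are $N_nB_0\Z^d$, where $N_n=L_0\cdots L_{n-1}$ and $B_0\Z^d\supset p_0\Z^d$ is the first lattice. Put $p_n=p_0N_n$. As $\sum_n1/L_n<\infty$, \eqref{eq:new} yields
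\begin{align}\label{eq:growth}
\mu_n\geq cN_n,\qquad M_n\geq c_*^nN_n,\qquad\log(1/\epsilon_n)\geq p_{n+1}^2e^{-Cn}\quad(n\geq1).
\end{align}

\smallskip
\emph{The potential.} The holomorphic map $\Theta_n$ sends the unit ball of stage $n+1$ into the ball of radius $\epsilon_n^{1/4}\leq\frac1{100}$ of stage $n$. It is therefore $\frac12$-Lipschitz on the ball of radius $\frac12$. It follows that
\[
h^{(n)}:=\lim_{N\to\infty}\Theta_n\circ\Theta_{n+1}\circ\dots\circ\Theta_N(0)
\]
exists, is real, and satisfies $h^{(n)}=\Theta_n(h^{(n+1)})$ and $\|h^{(n)}\|_{\mu_n}\leq\epsilon_n^{1/4}$. Define
\[
V:=\mathcal V_n(h^{(n)}),\qquad V_n:=\mathcal V_n(0).
\]
Both are real, and $V$ does not depend on $n$. Since $\mathcal V_n$ commutes with translations, $V_n$ is $p_n\Z^d$-periodic. Every $\mathcal V_n$ takes values in the range of $\mathcal V_0$, which is bounded, so the Schwarz lemma gives
\[
\|V-V_n\|_\infty\leq C\epsilon_n^{1/4}.
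\]
Since $p_{n+1}\geq p_02^{n^2/2}$, this and \eqref{eq:growth} prove \eqref{eq:rate}.

For $\omega\in\Omega_n$, write $J_\omega=J_\omega(h^{(n)})$ and $\psi_\omega=J_\omega\delta_0$. Then $J_\omega$ is a real isometry, and $F_\omega(h^{(n)})$ is self-adjoint with norm at most $2$. By \eqref{eq:model}, $\ran J_\omega$ lies in the spectral subspace of $H=H_V$ for the interval
\[
\mathcal I_\omega=[E_\omega-2|\rho_n|,\,E_\omega+2|\rho_n|].
\]
By Theorem~\ref{thm:step}(b), $\mathcal I_{\omega0}$ and $\mathcal I_{\omega1}$ are disjoint subintervals of $\mathcal I_\omega$, each shorter by a factor of at least $100$.

\smallskip
\emph{Eigenvalues.} Fix an infinite binary sequence which begins with $0$ and is eventually $0$. Let $\omega(n)$ be its first $n$ letters, and let $E$ be the point common to all the $\mathcal I_{\omega(n)}$. For large $n$, parts (a) and (c) of Theorem~\ref{thm:step} give
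\[
\|\psi_{\omega(n+1)}-\psi_{\omega(n)}\|\leq Ce^{-\mu_n},\qquad\|J_{\omega(n+1)}\|_{\mu_{n+1}}\leq3\|J_{\omega(n)}\|_{\mu_n},
\]
where each weighted norm refers to the positions of its own stage. The position of $x\in\X$ at stage $n$ is $N_n^{-1}B_0^{-1}x$. So the second inequality and the first bound in \eqref{eq:growth} imply $\|e^{2c|x|}\psi_{\omega(n)}\|\leq C3^n$, with $c>0$ independent of $n$ and of the sequence. By the Cauchy--Schwarz inequality,
\[
\big\|e^{c|x|}(\psi_{\omega(n+1)}-\psi_{\omega(n)})\big\|\leq C\big(3^ne^{-\mu_n}\big)^{1/2},
\]
which is summable. Hence $\psi_{\omega(n)}$ converges to a unit vector $\psi$ with $e^{c|x|}\psi\in L^2(\X)$. As $\|(H-E)\psi_{\omega(n)}\|\leq4|\rho_n|\to0$ and $H$ is closed, $H\psi=E\psi$. Different sequences give different values of $E$, which proves (i).

\smallskip
\emph{Singular continuous spectrum.} Let $\Omega_n^1$ be the set of the $2^{n-1}$ words of length $n$ beginning with $1$. Since $U(\delta_0+\delta_{e_1})=\sqrt2\,\delta_0$, Theorem~\ref{thm:step} shows that for $\omega\in\Omega_n^1$ the vector
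\[
\psi_\omega-\frac{\psi_{\omega0}+\psi_{\omega1}}{\sqrt2}
\]
lies in $\ran J_\omega$ and has norm at most $Ce^{-\mu_n}$. The spaces $\ran J_\omega$, $\omega\in\Omega_n$, are orthogonal, because the intervals $\mathcal I_\omega$ are disjoint. Thus
\[
\Psi_n:=2^{-(n-1)/2}\sum_{\omega\in\Omega_n^1}\psi_\omega
\]
are unit vectors with $\|\Psi_{n+1}-\Psi_n\|\leq Ce^{-\mu_n}$. Let $\Psi$ be their limit. For $\omega\in\Omega_n^1$ and $N\geq n$ we have $\|1_{\mathcal I_\omega}(H)\Psi_N\|^2=2^{1-n}$, so the same holds for $\Psi$. For every $n$, the spectral measure of $\Psi$ is therefore divided equally among $2^{n-1}$ disjoint intervals, whose total length tends to zero. It has no atoms and is carried by a Lebesgue null set. This proves (ii).

\smallskip
Finally, let $\X=\R^d$. All our potentials belong to one model from Lemma~\ref{lem:tight}, so they are smooth with bounded derivatives. By elliptic regularity, all derivatives of the eigenfunctions in (i) decay exponentially. Replacing $V$ by $\tau^2V(\tau x)$ makes $\|V\|_\infty$ as small as we wish. This preserves (i) and (ii), and also \eqref{eq:rate} after increasing $C$.
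\end{proof}

\section{Proof of ballistic transport above the threshold}

In this section $V:\R^2\to\R$ is of order $\gamma>2$. After adding a constant and discarding finitely many approximants, we may assume that $1\leq V,V_n\leq R$, that $p_n\geq2\pi$, and that
\[
\|V-V_n\|_\infty\leq\varepsilon_n:=\exp(-p_{n+1}^\gamma).
\]
By symmetry we take $X=x_1$, and we put $D=-i\partial_{x_1}$. For $\psi\in H^2(\R^2)$ with $X\psi\in L^2$, one has \cite{RadinSimon,AschKnauf}
\begin{align}\label{eq:integral}
\frac1tX_H(t)\psi=\frac1tX\psi+Q(t)\psi,\qquad Q(t):=\frac2t\int_0^te^{irH}De^{-irH}\,\dd r.
\end{align}
We define $Q_n(t)$ in the same way from $H_n=-\Delta+V_n$.

When $n$ is fixed we write $p=p_n$. The Floquet transform
\[
\mathcal U\psi(k,x)=\sum_{l\in\Z^2}e^{-ik\cdot(x+pl)}\psi(x+pl)
\]
is unitary for the normalized measure on $k\in[0,2\pi/p]^2$. It decomposes $H_n$ into the fibers $H_n(k)=(-i\nabla+k)^2+V_n$ on $L^2(\R^2/p\Z^2)$. Put
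\[
\|\psi\|_{(n)}:=\|\psi\|_{H^2}+\operatorname*{ess\,sup}_k\|\mathcal U\psi(k,\cdot)\|.
\]
The identity
\begin{align}\label{eq:fiber}
\|\mathcal U\psi(k,\cdot)\|^2=p^{-2}\sum_{\xi\in(2\pi/p)\Z^2}|\hat\psi(k+\xi)|^2,\qquad\hat\psi(\xi)=\int e^{-i\xi\cdot x}\psi(x)\,\dd x,
\end{align}
shows that these norms are nonincreasing in $n$ and that any two are equivalent. Let $\mathcal B$ be the space on which they are finite. It contains the states in Theorem~\ref{thm:sharp}, whose $L^2$ norms over the period cells are summable.

Let $E_1(k)\leq E_2(k)\leq\cdots$ be the eigenvalues of $H_n(k)$. At most $Cp^2\Lambda$ of them lie below $\Lambda\geq1$. Primes denote derivatives in $k_1$, and $(v_{ij})$ is the matrix of $H_n'(k)=2(D+k_1)$ in an orthonormal eigenbasis. By analytic perturbation theory \cite[Chapter VII]{Kato}, for each $k_2$ and all but countably many $k_1$,
\begin{align}\label{eq:perturb}
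v_{ij}=\delta_{ij}E_i'\quad\text{if }E_i=E_j,\qquad E_i''=2+2\sum_{j:\,E_j\ne E_i}\frac{|v_{ij}|^2}{E_i-E_j}.
\end{align}
In particular $|E_i'|\leq2E_i^{1/2}$. Let $Q_n$ be the operator whose fibers are diagonal with entries $E_i'$. It commutes with $H_n$, and both $\|Q_n\psi\|$ and $\|Q_n(t)\psi\|$ are at most $2\|H_n^{1/2}\psi\|$.

Our first lemma controls the off-diagonal part of the velocity without any information on the separation of the bands.

\begin{lemma}\label{lem:sumrule}
\begin{enumerate}[(i)]
\item For each $k_2$, the variation of $E_N'$ over a period in $k_1$ is at most $CN/p$.
\item Let $\Lambda,t\geq1$. Suppose that $w(E,\tilde E)$ vanishes if $E=\tilde E$ or $\min(E,\tilde E)>\Lambda$, and that $|w(E,\tilde E)|\leq\min(1,(t|E-\tilde E|)^{-1})$. Then the operator $T$ with fibers $(w(E_i,E_j)v_{ij})$ satisfies
\[
\|T\psi\|\leq Cp^2\Lambda t^{-1/2}\|\psi\|_{(n)}.
\]
\end{enumerate}
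\end{lemma}

\begin{proof}
Let $S_N=E_1+\dots+E_N$. By the variational principle, $S_N-Nk_1^2$ is a minimum of affine functions of $k_1$, so it is concave. As $S_N$ is periodic, $S_N''$ is a periodic measure of mean zero which is bounded above by $2N\,\dd k_1$. This gives (i). It also shows that the absolutely continuous part of $S_N''$ has nonnegative mean. Summing \eqref{eq:perturb} over $i\leq N$, we find that
\[
\sum_{i\leq N<j,\ E_j>E_i}\frac{|v_{ij}|^2}{E_j-E_i}
\]
has mean at most $N$. We keep only the terms with $i=N$ and sum over $N\leq Cp^2\Lambda$. Since $|w(E,\tilde E)|^2\leq(t|E-\tilde E|)^{-1}$, the squared Hilbert--Schmidt norm of the fibers of $T$ has mean at most $C(p^2\Lambda)^2/t$. This gives (ii).
\end{proof}

Put $t_n=\varepsilon_n^{-1/4}$. If $t_{n-1}\leq t\leq t_n$, then
\begin{align}\label{eq:window}
p_n^2\leq4\log t,\qquad\varepsilon_n\leq t^{-4}.
\end{align}

\begin{lemma}\label{lem:exist}
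For $\psi\in\mathcal B$ the limit $Q\psi=\lim_{t\to\infty}Q(t)\psi$ exists, and
\begin{align}\label{eq:QQn}
\|Q\psi-Q_n\psi\|\leq Ct_n^{-1/7}\|\psi\|_{(n)}.
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sumrule} to $\frac12(Q_n(t)-Q_n)1(H_n\leq\Lambda)$. The energies above $\Lambda$ contribute at most $C\Lambda^{-1/2}\|\psi\|_{H^2}$. With $\Lambda=t^{1/3}$, we obtain
\[
\|Q_n(t)\psi-Q_n\psi\|\leq Cp_n^2t^{-1/6}\|\psi\|_{(n)}.
\]
By Duhamel's formula, $\|e^{irH}-e^{irH_n}\|\leq|r|\varepsilon_n$. Both groups are uniformly bounded on $H^2$, and $\|D\phi\|^2\leq C\|\phi\|\|\phi\|_{H^2}$. Therefore $\|Q(t)\psi-Q_n(t)\psi\|\leq C(t\varepsilon_n)^{1/2}\|\psi\|_{H^2}$ when $t\varepsilon_n\leq1$. By \eqref{eq:window},
\[
\|Q(t)\psi-Q_n\psi\|\leq Ct^{-1/7}\|\psi\|_{(n)},\qquad t_{n-1}\leq t\leq t_n.
\]
At $t=t_n$ this applies to both $n$ and $n+1$, so $\|Q_{n+1}\psi-Q_n\psi\|\leq Ct_n^{-1/7}\|\psi\|_{(n)}$. Since $t_{n+1}\geq t_n^4$, summation proves the lemma.
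\end{proof}

\begin{lemma}\label{lem:ac}
The space $Q\mathcal B$ is contained in the absolutely continuous subspace of $H$.
\end{lemma}

\begin{proof}
First let $\phi$ and $\psi$ be Schwartz functions, and let $\nu(S)=\langle\phi,1_S(H)Q\psi\rangle$. Let $\chi\in C_c^\infty(-1,1)$ be an even probability density, and put $\chi_t(E)=t\chi(tE)$. Fix $\Lambda\geq1$, and let $|f|\leq1_{[-\Lambda,\Lambda]}$. Constants may depend on $\Lambda$, $\phi$ and $\psi$. For $t\geq1$, there is a smooth $g$ supported in $[-\Lambda-1,\Lambda+1]$ with
\[
g'=f*(\chi_{2t}-\chi_t),\qquad|g^{(l)}|\leq Ct^{l-1}\quad(0\leq l\leq3).
\]
Then $\int f\cdot(\nu*\chi_{2t}-\nu*\chi_t)\,\dd E=\langle\phi,g'(H)Q\psi\rangle$.

For large $t$, choose $n$ with $t_{n-1}\leq t\leq t_n$. Fourier inversion and Duhamel's formula give
\[
\|g'(H)-g'(H_n)\|\leq C\varepsilon_n(\|g''\|_{L^2}+\|g'''\|_{L^2})\leq Ct^{-2}.
\]
With \eqref{eq:QQn}, this yields $\langle\phi,g'(H)Q\psi\rangle=\langle\phi,g'(H_n)Q_n\psi\rangle+O(t^{-1/7})$.

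The commutator $i[g(H_n),X]$ has fibers $\partial_{k_1}g(H_n(k))$. Their entries are $v_{ij}(g(E_i)-g(E_j))/(E_i-E_j)$, where the quotient means $g'(E_i)$ if $E_i=E_j$. The entries with $E_i=E_j$ make up $g'(H_n)Q_n$, and Lemma~\ref{lem:sumrule} bounds the rest. Hence
\[
|\langle\phi,g'(H_n)Q_n\psi\rangle|\leq\|g\|_\infty\big(\|X\phi\|\|\psi\|+\|\phi\|\|X\psi\|\big)+Cp_n^2t^{-1/2}\leq Ct^{-1/7}.
\]
Taking the supremum over $f$, we get $\|\nu*\chi_{2t}-\nu*\chi_t\|_{L^1(-\Lambda,\Lambda)}\leq Ct^{-1/7}$. So $\nu*\chi_{2^l}$ converges in $L^1_{\rm loc}$, and $\nu$ is absolutely continuous. As $\phi$ ranges over a dense set, $Q\psi$ is in the absolutely continuous subspace.

For general $\psi\in\mathcal B$, truncate and mollify $\hat\psi$. This gives Schwartz functions $\psi_l\to\psi$ in $H^2$, which are bounded in $\mathcal B$ by \eqref{eq:fiber}. For each $n$ we have $Q_n\psi_l\to Q_n\psi$, so $Q\psi_l\to Q\psi$ by \eqref{eq:QQn}.
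\end{proof}

It remains to show that $Q\mathcal B$ is dense. For this we must exclude bands as flat as $\exp(-p^\gamma)$, and here $\gamma>2$ is essential. We use the following consequence of Cartan's estimate, proved in the appendix. The inverse of a non-invertible operator is given infinite norm.

\begin{lemma}\label{lem:cartan}
Let $W$ be $q\Z^2$-periodic with $|W|\leq R_1$, where $R_1\geq1$, and let $k\in\C^2$. On $L^2(\R^2/q\Z^2)$ put
\[
T(\zeta)=(-i\nabla+k+\zeta e_1)^2+W,
\]
and let $d_\xi(\zeta)=(\xi_1+k_1+\zeta)^2+(\xi_2+k_2)^2$ for $\xi\in(2\pi/q)\Z^2$. Let $N\geq1$ and $B\geq2R_1$. Suppose that $|d_\xi|\geq2R_1$ on the disk $|\zeta|\leq6r$ for all but at most $N$ modes $\xi$, that $|d_\xi|\leq B$ on this disk for the exceptional modes, and that $\|T(0)^{-1}\|\leq B$. Then, on any segment in $|\zeta|\leq r$, the set where $\|T(\zeta)^{-1}\|\geq e^s$ has length at most $Cr\exp(-cs/(N\log B))$.
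\end{lemma}

Fix $\Lambda\geq1$ and $2<\gamma'<\gamma$, and put $\delta=\delta_n=\exp(-p^{\gamma'})$ and $\mathcal J=[0,2\pi/p]$. In the next two lemmas $n$ is large, and the constants may depend on $\Lambda$, $R$, $\gamma$ and $\gamma'$.

\begin{lemma}\label{lem:wegner}
For all $E\in[0,\Lambda+1]$ and $k_2\in\R$, the set of $k_1\in\mathcal J$ with $\dist(E,\sigma(H_n(k)))\leq\sqrt\delta$ has measure at most $\exp(-p^c)$.
\end{lemma}

\begin{proof}
Let $m$ be the first index with $p_{m+1}\geq\log p$, and let $q=p_m$. Then $q$ is large, $q<\log p$, and $\|V_n-V_m\|_\infty\leq2\exp(-(\log p)^\gamma)$. Put $R_1=R+\Lambda+1$ and $\kappa=4R_1q$.

We first apply Lemma~\ref{lem:cartan} to $W=V_m-E$, with center $(\pi/q+i\kappa,k_2)$ and $r=\pi/q$. At $\zeta=0$ we have $|\operatorname{Im}d_\xi|\geq2\pi\kappa/q=8\pi R_1$, so $\|T(0)^{-1}\|\leq1$. Next, $d_\xi=z_+z_-$, where
\[
z_\pm=\xi_1+\pi/q+\zeta+i\kappa\pm i(\xi_2+k_2).
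\]
On $|\zeta|\leq6r$ the larger factor has modulus at least $\kappa/2$. The smaller has modulus at least $1/q$ throughout the disk, except for $O(1)$ modes, and for these $|d_\xi|\leq C\kappa/q\leq C$. So $N$ and $B$ are bounded. For every $k_2$, the inverse of $H_m(k+i\kappa e_1)-E$ therefore has norm less than $e^s$ for all $k_1$ outside a fraction $Ce^{-cs}$ of the period $2\pi/q$.

If $H_m$ is regarded as $p\Z^2$-periodic, each fiber is a direct sum of $(p/q)^2$ of its $q$-periodic fibers, taken at real translates of $k$. Let $s=(\log p)^2$. As $Cp^2e^{-cs}<1$, there is a $k_1^*\in[0,2\pi/q]$ for which the bound holds in every summand. Since $\gamma>2$, we have $e^s\|V_n-V_m\|_\infty\leq\frac12$, and so
\[
\big\|(H_n(k_1^*+i\kappa,k_2)-E)^{-1}\big\|\leq2\exp((\log p)^2)=:B.
\]

We now apply Lemma~\ref{lem:cartan} to $V_n-E$, with period $p$, center $(k_1^*+i\kappa,k_2)$ and $r=2\kappa$. The exceptional modes are those with $|\xi+k_2e_2|\leq C\kappa$, so $N\leq Cp^2(\log p)^2$. The disk of radius $r$ about $k_1^*+i\kappa$ contains $\mathcal J$, and for real $k$ the norm of the resolvent is the inverse distance to the spectrum. The set in question thus has measure at most $C(\log p)\exp(-cp^{\gamma'-2}(\log p)^{-4})$.
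\end{proof}

\begin{lemma}\label{lem:velocity}
For every $k_2\in\mathcal J$, the set of $k_1\in\mathcal J$ at which some band satisfies $E_j\leq\Lambda$ and $|E_j'|<\delta$ has measure at most $\exp(-p^c)$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_{N_0}$ be the bands which take a value at most $\Lambda$ on $\mathcal J$. Then $N_0\leq Cp^2$. On $\mathcal J$ these bands are uniformly Lipschitz and bounded by $\Lambda+1$.

We first approximate them by algebraic functions. Let $\Pi$ project onto the modes $|\xi|\leq C_0$. For a large constant $C_0$, the operator
\[
Y(k_1,E)=-\big(\Pi^\perp(H_n(k)-E)\Pi^\perp\big)^{-1}\Pi^\perp V_n\Pi
\]
is holomorphic and uniformly bounded from $L^2$ to $H^2$ for complex $|k_1|\leq2$ and $|E|\leq2(\Lambda+1)$. An eigenvector $u$ with eigenvalue $E\leq\Lambda+1$ satisfies $u=\Pi u+Y(k_1,E)u$. Let $l=\lceil p^\gamma\rceil$. Let $\mathcal W$ be the span of $\ran\Pi$ and the ranges of the Taylor coefficients of $Y$ at the origin of degree at most $l$ in each variable. Then $\dim\mathcal W\leq Cp^2l^2$, and for every $k_1\in\mathcal J$ each of the first $N_0$ normalized eigenvectors is within $C2^{-l}$ of $\mathcal W$ in $H^2$. By the min-max principle, the eigenvalues $\tilde E_j$ of the compression of $H_n(k)$ to $\mathcal W$ satisfy
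\[
0\leq\tilde E_j-E_j\leq CN_02^{-l}\leq\delta^3\qquad\text{on }\mathcal J,\quad j\leq N_0.
\]
The graph of the continuous function $\tilde E_j$ lies on an algebraic curve of degree at most $2\dim\mathcal W$. Apply B\'ezout's theorem to the singular points and vertical tangents of the reduced curve, and to the inflection points of its nonlinear components. It follows that $\mathcal J$ splits into at most $p^C$ intervals, on each of which $\tilde E_j$ is convex or concave.

Put $h=\delta^2$ and $\nabla_hf(k_1)=(f(k_1+h)-f(k_1))/h$. We discard the last piece of length $h$ from each of these intervals. By Lemma~\ref{lem:sumrule}(i), $\int_{\mathcal J}|\nabla_hE_j-E_j'|\leq Cph$. So, outside a further set of measure $Cp\delta$, the inequality $|E_j'|<\delta$ implies $|\nabla_h\tilde E_j|\leq3\delta$. As $\nabla_h\tilde E_j$ is monotone on each interval, the latter condition defines a subinterval. There $|\nabla_hE_j|\leq4\delta$, so $E_j$ stays within $4\delta+Ch\leq\sqrt\delta$ of its value at the left endpoint. By Lemma~\ref{lem:wegner}, the subinterval has length at most $\exp(-p^c)$. We sum over the intervals and over $j\leq N_0$, and decrease $c$.
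\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\phi$ be a Schwartz function and let $\Lambda\geq1$. Put
\[
\Xi_n=1(H_n\leq\Lambda)\,1(|Q_n|\geq\delta_n),\qquad\phi_n=Q_n^{-1}\Xi_n\phi.
\]
The operator $Q_n^{-1}\Xi_n$ acts fiberwise, commutes with $H_n$, and has norm at most $1/\delta_n$. Hence $\|\phi_n\|_{(n)}\leq C/\delta_n$, and \eqref{eq:QQn} gives
\[
\|Q\phi_n-\Xi_n\phi\|\leq C\exp\big(p_n^{\gamma'}-p_{n+1}^\gamma/28\big)\to0.
\]
The fibers of $\phi$ are bounded uniformly in $n$, so Lemma~\ref{lem:velocity} yields
\[
\limsup_{n\to\infty}\|\phi-\Xi_n\phi\|\leq\limsup_{n\to\infty}\|1(H_n>\Lambda)\phi\|\leq C\Lambda^{-1}\|\phi\|_{H^2},
\]
with $C$ independent of $\Lambda$. Thus $Q\mathcal B$ is dense in $L^2(\R^2)$. By Lemma~\ref{lem:ac}, the spectrum of $H$ is purely absolutely continuous.

For $\phi,\psi\in\mathcal B$ we have $\langle Q\phi,\psi\rangle=\langle\phi,Q\psi\rangle$, since this holds for each $Q(t)$. If $Q\psi=0$, then $\psi$ is orthogonal to $Q\mathcal B$, so $\psi=0$. Together with \eqref{eq:integral} and Lemma~\ref{lem:exist}, this proves \eqref{eq:ballistic}.
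\end{proof}

\section{Appendix}

The arguments here are standard. The first is Bloch's construction of an effective Hamiltonian \cite{Bloch}, the second is the tight-binding approximation, and the third is the matrix-valued Cartan argument of \cite{BGS}. We include them because we need weighted norms, complex parameters and explicit bounds.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
All norms are $\|\cdot\|_\mu$, and $K\geq\|J_0\|\geq1$. Consider the equation
\[
Z=G(Y_0+Z)\big(S+(AJ_0)^\tp Z\big).
\]
On the ball $\|Z\|\leq\eta$, the right side has norm at most $4K^2\eta^2\leq\eta$ and Lipschitz constant at most $4K^2\eta\leq\frac12$. So iteration from $0$ converges to a solution, and $\|Z\|\leq2\|GY_0S\|\leq2K\eta\|S\|$.

Put $Y=Y_0+Z$ and $F_1=S+(AJ_0)^\tp Z$. The range of $Y$ lies in that of $G$, so it lies in the domain of $A$, and $J_0^\tp Y=0$. By the definitions,
\[
J_0^\tp A(J_0+Y)=F_1,\qquad P^\perp A(J_0+Y)=P^\perp AZ=YF_1.
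\]
Hence $A(J_0+Y)=(J_0+Y)F_1$. Define $N^{\pm1}=(1+Y^\tp Y)^{\pm1/2}=1+O(\eta^2)$ by power series, and set
\[
I=(J_0+Y)N^{-1},\qquad F=NF_1N^{-1}.
\]
Then $AI=IF$ and $I^\tp I=1$, so $F=I^\tp AI$ is symmetric. The bounds follow from $\|Y\|\leq2\eta$ and $\|F_1-S\|\leq2K^2\eta\|S\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
If $\X=\Z^d$, take $\mathcal V(\adj+v)=v$ and $J=1$. Let $\X=\R^d$. Choose a radial $w\in C_c^\infty(\R^d)$, $w\leq0$, such that $-\Delta+w$ has ground state energy $-1$. Its normalized ground state $\varphi$ is positive and radial, and $\varphi(x)=e^{-(1+o(1))|x|_2}$ as $x\to\infty$, where $|\cdot|_2$ is the Euclidean norm. For some $g\in(0,1]$,
\begin{align}\label{eq:onewell}
-\Delta+w+1\geq g(1-\varphi\varphi^\tp).
\end{align}

Fix $R$ and $\mu$, take $\Gamma=\ell\Z^d$, and let $\ell\to\infty$. A subscript $m$ denotes translation by $\ell m$. Put $A_0=-\Delta+\sum_mw_m+1$ and $\Phi\delta_m=\varphi_m$. Then $A_0\varphi_m=\sum_{m''\ne m}w_{m''}\varphi_m$. The decay of $\varphi$ and the Schur test give, in $\|\cdot\|_\mu$,
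\[
\Phi=O(1),\quad\Phi^\tp\Phi=1+O(e^{-0.9\ell}),\quad A_0\Phi=O(e^{-0.9\ell}),\quad\Phi^\tp A_0\Phi=-t\adj+O(e^{-1.4\ell}),
\]
where $t=-\int w\varphi\varphi_{e_1}=e^{-(1+o(1))\ell}$. For the last estimate, note that in $\int w_{m''}\varphi_m\varphi_{m'}$ with $m''\ne m$ we have $|m''-m|_2+|m''-m'|_2\geq\sqrt2$, unless $m''=m'$ is a nearest neighbor of $m$. Let $J_0=\Phi(\Phi^\tp\Phi)^{-1/2}$ and $P=J_0J_0^\tp$.

Choose $\chi\in C_c^\infty((-\frac23,\frac23)^d)$, equal to $1$ near $0$, with $\sum_m\chi(\cdot-m)^2=1$, and put $\chi_m(x)=\chi(x/\ell-m)$. The IMS localization formula and \eqref{eq:onewell} give
\[
A_0\geq g-\sum_m(\chi_m\varphi_m)(\chi_m\varphi_m)^\tp-C\ell^{-2}=g-P+o(1).
\]
So $A_0+P\geq g/2$ for large $\ell$. For $a$ in a bounded subset of $\C^d$, conjugation by $e^{a\cdot x/\ell}$ changes $P$ by $O(1/\ell)$ in norm, and changes $A_0$ by a first order operator with coefficients $O(1/\ell)$. The Combes--Thomas argument therefore yields $\|(A_0+P)^{-1}\|_\mu\leq C$.

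Finally, let $b=-1/\int w\varphi^2$, and for $h=\adj+v$ with $\|h\|_\mu<R$ put
\[
\mathcal V(h)=\sum_m(1+bt\,v(m))w_m,\qquad A=H_{\mathcal V(h)}+1.
\]
Then $AJ_0=O(e^{-0.9\ell})$, and consequently $P^\perp AP^\perp+P=A_0+P+O(e^{-0.9\ell})$. Thus
\[
G=O(1),\qquad Y_0=O(e^{-0.9\ell}),\qquad S=-th+O(e^{-1.4\ell}),
\]
and $G$ is admissible by the Neumann series. Lemma~\ref{lem:reduction} gives a model with $E=-1$ and $\rho=-t$, whose accuracy tends to zero as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cartan}]
We may assume that $s\geq1$ and that there are exactly $N\geq1$ exceptional modes. The compression of $T(\zeta)$ to the other modes has an inverse of norm at most $1/R_1$. So the Schur complement $S(\zeta)$ onto the exceptional modes is a holomorphic $N\times N$ matrix with
\[
\|S(\zeta)\|\leq2B,\qquad\|S(0)^{-1}\|\leq B,\qquad\|T(\zeta)^{-1}\|\leq1+4\|S(\zeta)^{-1}\|\leq1+\frac{4(2B)^N}{|\det S(\zeta)|}.
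\]
Let $f=\det S/\det S(0)$ and $m=3N\log B$. Then $f(0)=1$ and $|f|\leq e^m$ on $|\zeta|\leq6r$. Moreover, $\|T(\zeta)^{-1}\|\geq e^s$ implies $|f(\zeta)|<8e^{m-s}$. By Cartan's estimate \cite[Lecture 11]{Levin}, for $u>0$ the set $\{|\zeta|\leq r:|f(\zeta)|<e^{-um}\}$ is covered by disks whose radii sum to at most $Cre^{-u}$. We take $u=s/m-2$; if this is not positive, the claim is trivial.
\end{proof}

\end{document}
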